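\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the rate of convergence of the mean alignment score}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $L_n$ be the optimal alignment score of two independent
i.i.d.\ strings of length $n$, and let $l=\lim_n EL_n/n$. A short
induction shows that $e^{\lambda(n-1)l}\le(2n+1)^2Ee^{\lambda L_n}$ for
all $\lambda>0$. One application of the bounded differences inequality
then gives the bound of Lember, Matzinger and Torres on $l-EL_n/n$,
slightly sharpened and for both parities of $n$. The constant in their
2010 statement has to be corrected from $\sqrt A$ to $A$, where $A$ is the
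largest effect of one letter on the score. We give an example in which
the uncorrected statement fails.
\end{abstract}

\paragraph{AMS.} 60C05, 60K35

\section{Introduction}
Let $X_1,X_2,\ldots,Y_1,Y_2,\ldots$ be independent letters with a common
law on a finite alphabet $\mathbb A$. Fix a symmetric {\it scoring
function} $S:\mathbb A\times\mathbb A\to[0,\infty)$, put
$$F:=\max_{a,b}S(a,b),\qquad A:=\max_{a,b,c}|S(a,b)-S(a,c)|,$$
and fix a {\it gap price} $\delta\le F$ of either sign. An {\it alignment}
of $X_1,\ldots,X_n$ with $Y_1,\ldots,Y_n$ consists of indices
$1\le\pi_1<\cdots<\pi_k\le n$ and $1\le\mu_1<\cdots<\mu_k\le n$, where
$0\le k\le n$. Its score is
\begin{equation}\label{score}
\sum_{i=1}^kS(X_{\pi_i},Y_{\mu_i})+\delta(n-k),
\end{equation}
and $L_n$ denotes the largest score of an alignment. The best known
example is the length of the longest common subsequence (LCS), where
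$S(a,b)=\mathbf 1_{\{a=b\}}$ and $\delta=0$.

Write $l_n:=EL_n/n$. Alignments can be concatenated, so $EL_n$ is
superadditive, and (\ref{score}) never exceeds $nF$. Fekete's lemma
therefore gives
$$l:=\lim_n l_n=\sup_n l_n\le F,$$
as observed for the LCS by Chv\'atal and Sankoff \cite{CS}. Simulation
gives access to $l_n$, and to pass from $l_n$ to $l$ one needs an explicit
bound on their difference.

Alexander \cite{A94} proved that $l-l_n=O(\sqrt{\ln n/n})$ for the LCS.
Rhee \cite{Rhee} found a simpler proof of this order, by comparing tail
probabilities at two successive scales and summing the errors over all
scales; see \cite[Section 2]{GHI} for her method with general scores.
Lember, Matzinger and Torres \cite[Theorem 1.1]{LMT} treated the model
above and obtained a better constant than Alexander's. In the arXiv
version of November 2010, which is the one quoted here, their theorem says
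that for even $n$ and $c>\sqrt A$,
\begin{equation}\label{LMT}
l-l_n\le c\sqrt{\frac2{n-1}\Big(\frac{n+1}{n-1}+\ln(n-1)\Big)}+\frac F{n-1}.
\end{equation}
They partition two long strings into short pieces, count the partitions,
and add up a large deviation bound over all of them. Partitions also
underlie the later proofs in the appendices of \cite{AHM,HM} and in
\cite{HK}.

The condition $c>\sqrt A$ should read $c>A$. This is what the argument of
\cite{LMT} yields (see Lemma 3.1 there), and the example below shows that
$c>\sqrt A$ is not sufficient in general. We prove the following.

\begin{theorem}\label{thm}
For every integer $n\ge2$,
\begin{equation}\label{rate}
l-l_n\le Q(n):=A\sqrt{\frac{2\ln(2n+1)}n}+\frac Fn.
\end{equation}
In particular, (\ref{LMT}) holds for every $n\ge2$ and every $c\ge A$.
\end{theorem}

When $A\le1$, as for the LCS, this contains the statement of \cite{LMT}
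exactly as printed. The proof relates to the earlier ones as follows.
\begin{enumerate}
\item Everything rests on one inequality, Lemma \ref{lemma}, which bounds
$l$ by an exponential moment of $L_n$. It is proved by cutting an
alignment once and using induction. The family of partitions, its entropy
estimate and the large deviation bounds for long strings in \cite{LMT} are
not needed. Nor are the integration of tails and the sum over scales of
Rhee's method, which enlarge the constant.
\item Concentration is used once, in the last step, and only for $L_n$
itself. A better bound on $Ee^{\lambda L_n}$ in a particular model would
thus improve the rate with no further argument.
\item The ingredients have precedents. The submultiplicativity of Laplace
transforms of passage times summed over endpoints, and the gluing of a
piece to its mirror image, are ideas of Alexander \cite{A93,A94} (we
describe his methods from memory). Rhee applies the mirror argument to
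probabilities rather than means, and we do the same with exponential
moments. The cut after $n-1$ or $n$ letters is taken from \cite{LMT}, and
iterating a sum over a separating set goes back to Hammersley \cite{Ham}.
Our contribution is to combine these into Lemma \ref{lemma}.
\end{enumerate}

\noindent{\bf Example.} Let the letters be uniform on $\{0,1\}$, and take
$S(a,b)=Aab$ and $\delta=0$, so that $F=A$. Only pairs of ones contribute
to the score. Hence $L_n=A\min(\xi,\eta)$, where $\xi$ and $\eta$ count
the ones in the two strings. Since $\xi-\eta+n$ is binomial with
parameters $2n$ and $1/2$,
$$E|\xi-\eta|=\frac2{4^n}\sum_{j>n}(j-n)\binom{2n}j
=\frac{2n}{4^n}\sum_{j>n}\left[\binom{2n-1}{j-1}-\binom{2n-1}j\right]
=\frac n{4^n}\binom{2n}n.$$
From $2\min(\xi,\eta)=\xi+\eta-|\xi-\eta|$ we get $l=A/2$ and
$$l-l_n=\frac A{2\cdot4^n}\binom{2n}n\ge\frac A{4\sqrt n}.$$
For $n=100$, $A=900$ and $c=31>\sqrt A$, the left side of (\ref{LMT}) is
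at least $22.5$, while the right side is below $31\cdot0.34+9.1<20$. So
the correction is necessary. The example also shows that, over all scoring
schemes, (\ref{rate}) is sharp up to a factor of order $\sqrt{\ln n}$.

\section{Confidence intervals for $l$}
We use McDiarmid's inequality \cite{McD} in its exponential form. If $f$
is a function of $m$ independent letters, and changing any one letter
changes $f$ by at most $A$, then
\begin{equation}\label{McD}
Ee^{\lambda(f-Ef)}\le e^{\lambda^2mA^2/8},\qquad\lambda\in\mathbb R.
\end{equation}
To see this, reveal the letters one at a time. Given the earlier letters,
the next increment of the conditional mean of $f$ is centered and lies in
an interval of length $A$. By Hoeffding's lemma \cite{Hoe}, any such
variable $D$ satisfies $Ee^{\lambda D}\le e^{\lambda^2A^2/8}$, and the $m$
bounds multiply. A letter appears in at most one term of (\ref{score}), so
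(\ref{McD}) applies to $f=L_n$ with $m=2n$.

Now let $\bar L$ be the average of $k$ independent copies of $L_n/n$, and
let $A>0$. Applying (\ref{McD}) to the sum of the $k$ scores and using
Markov's inequality gives $P(|\bar L-l_n|>\rho)\le2e^{-\rho^2kn/A^2}$.
Since $l_n\le l\le l_n+Q(n)$, for $0<\varepsilon<1$ we obtain
$$P\left(\Big|\bar L+\frac{Q(n)}2-l\Big|\le
\frac{Q(n)}2+A\sqrt{\frac{\ln(2/\varepsilon)}{kn}}\right)\ge1-\varepsilon.$$
This is the interval of \cite[Section 2]{LMT} with (\ref{rate}) in place
of (\ref{LMT}). For the LCS with $n=10^5$, $k=2$ and $\varepsilon=0.05$,
its half-width is about $0.0121$, against $0.0122$ there. The numerical
gain is thus slight.

\section{Proof of the main theorem}
\subsection{Cutting an alignment}
Consider lattice paths from $(0,0)$ with steps $(1,0)$, $(0,1)$ and
$(1,1)$. A diagonal step ending at $(i,j)$ scores $S(X_i,Y_j)$, and every
other step scores $\delta/2$. For integers $p,q\ge0$, let $L(p,q)$ be the
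best total score of a path to $(p,q)$. The diagonal steps of a path to
$(n,n)$ form an alignment with the same score, and every alignment arises
in this way, so $L(n,n)=L_n$. Fix $\lambda>0$ and put
$$M(p,q):=Ee^{\lambda L(p,q)}.$$
Then $M(0,0)=1$. Also $M(p,q)=M(q,p)$, because $S$ is symmetric and all
letters have the same law.

\begin{claim}\label{cut}
Let $R=\{0,\ldots,p\}\times\{0,\ldots,q\}$. For every $(i,j)\in R$,
\begin{equation}\label{lower}
M(i,j)\,M(p-i,q-j)\le M(p,q).
\end{equation}
If every path to $(p,q)$ visits the set $C\subseteq R$, then
\begin{equation}\label{upper}
M(p,q)\le\sum_{(i,j)\in C}M(i,j)\,M(p-i,q-j).
\end{equation}
\end{claim}
\begin{proof}
Let $T_{ij}$ be the best score of a path to $(p,q)$ through $(i,j)$. The
parts before and after $(i,j)$ are optimized separately and use disjoint
sets of letters, so $Ee^{\lambda T_{ij}}=M(i,j)M(p-i,q-j)$. Now
(\ref{lower}) follows from $T_{ij}\le L(p,q)$, and (\ref{upper}) from
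$e^{\lambda L(p,q)}=\max_Ce^{\lambda T_{ij}}\le\sum_Ce^{\lambda T_{ij}}$.
\end{proof}

\subsection{The exponential moment and the rate}
\begin{lemma}\label{lemma}
For every $n\ge2$ and $\lambda>0$,
\begin{equation}\label{key}
e^{\lambda(n-1)l}\le(2n+1)^2\,Ee^{\lambda L_n}.
\end{equation}
\end{lemma}
\begin{proof}
Put $K:=\sqrt{M(n,n)}$. Since $S\ge0$, appending diagonal steps shows that
$M(m,m)\le M(n,n)$ for $0\le m\le n$; in particular $K\ge1$. By symmetry
and (\ref{lower}),
\begin{equation}\label{short}
M(i,j)^2=M(i,j)M(j,i)\le M(i+j,i+j)\le K^2\qquad\text{if }i+j\le n.
\end{equation}
We show by induction on $r\ge0$ that
\begin{equation}\label{long}
M(p,q)\le\big((2n+1)K\big)^r\qquad\text{if }p+q\le r(n-1).
\end{equation}
For $r=0$ this is $M(0,0)=1$. Let $r\ge1$. If $p+q\le n$, use
(\ref{short}). Otherwise, since each step raises the sum of the
coordinates by one or two, every path to $(p,q)$ visits a point with
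$i+j\in\{n-1,n\}$. There are at most $2n+1$ such points. At each of them
$M(i,j)\le K$ and $(p-i)+(q-j)\le(r-1)(n-1)$, so (\ref{upper}) and the
induction hypothesis give (\ref{long}).

Now take $N=k(n-1)$. By Jensen's inequality and (\ref{long}) with $r=2k$,
$$e^{\lambda k(n-1)l_N}\le M(N,N)\le\big((2n+1)K\big)^{2k}.$$
Take $k$-th roots and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By (\ref{McD}), $Ee^{\lambda L_n}\le\exp(\lambda nl_n+\lambda^2nA^2/4)$.
Inserting this in (\ref{key}) and taking logarithms gives
$$(n-1)l-nl_n\le\frac{2\ln(2n+1)}\lambda+\frac{\lambda nA^2}4.$$
The infimum of the right side over $\lambda>0$ is $A\sqrt{2n\ln(2n+1)}$.
Adding $l\le F$ and dividing by $n$ proves (\ref{rate}). Finally,
$$\ln\frac{2n+1}{n-1}=\ln2+\ln\Big(1+\frac3{2(n-1)}\Big)
\le1+\frac2{n-1}=\frac{n+1}{n-1},$$
so $Q(n)$ is at most the right side of (\ref{LMT}) whenever $c\ge A$.
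\end{proof}

\end{document}
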